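# A short proof of the strong law for the adaptive Metropolis algorithm on unbounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saksman and Vihola [*Ann. Appl. Probab.* **20** (2010) 2178–2203] proved a strong law of large numbers for the Adaptive Metropolis (AM) algorithm when the target density has super-exponential tails and regular contours. We give a short, self-contained proof of their theorem under the same hypotheses. One radial change of variables yields a drift inequality for all proposal covariances. Summing this inequality along the path shows that the adapted covariances are almost surely bounded, and a qualitative argument then identifies the limit of the averages. No constrained process, Poisson equation or quantitative convergence bound is needed.

## 1. Introduction

Markov chain Monte Carlo (MCMC) estimates an integral $\pi(f)=\int f(x)\pi(x)\,dx$ by the average $I_n(f):=n^{-1}\sum_{k=1}^n f(X_k)$ along a simulated path. The Gaussian random-walk Metropolis sampler on $\mathbb R^d$ produces $X_{n+1}$ from $X_n$ in two steps:

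1. draw $Y$ from the normal distribution with mean $X_n$ and covariance $v$;
2. move to $Y$ with probability $1\wedge\pi(Y)/\pi(X_n)$, and otherwise stay at $X_n$.

The Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen [6] computes $v$ from the empirical covariance of the past samples. The path is then no longer Markov, and the convergence $I_n(f)\to\pi(f)$ needs a separate proof.

In [6], this was given for bounded $f$ and compactly supported $\pi$. General theories followed, based on the Poisson equation [1] and on coupling [11]; see [9] for a recent introduction. Saksman and Vihola [13, Theorem 10] were the first to treat the AM algorithm on $\mathbb R^d$ with no upper bound or re-projection imposed on the covariance. They show that the covariance grows more slowly than any power of $n$, and develop an ergodic theory that tolerates such growth. It involves constrained auxiliary processes, the computable bounds of Meyn and Tweedie [10], Lipschitz estimates for the Poisson equation, and maximal inequalities. Fort, Moulines and Priouret [5] later deduced the result from a general theorem. They take the drift inequality and the growth bound from [13], and they too rely on quantitative bounds and the Poisson equation.

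We prove the theorem of [13] again, as Theorem 6 below. The main saving comes from the order of the argument. In [13], boundedness of the covariance is a corollary of the strong law. Here it is proved first, so that no rate of convergence is ever needed. There are three steps.

Section 3 shows that a stable adaptive chain obeys the strong law. Its two lemmas are versions of classical arguments: Doeblin's contraction, and Breiman's comparison of the averages of $f$ and $P^mf$ [3], which we carry out with the martingale decomposition of [1]. For the convergence of marginal laws, related reductions appear in [11] and in Chotard [4], where stability is a hypothesis.

Section 4 proves stability. The drift inequality bounds the running average of the drift function by a multiple of the largest value so far of $\det(v)^{1/2}$. This in turn is bounded by the square root of the largest running average, so both stay bounded. The closest earlier argument we know is that of Andrieu, Tadić and Vihola [2], who obtain recurrence by combining a parameter-dependent drift with a Lyapunov function for the parameter.

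Section 5 proves the drift inequality, which is due to [13, Proposition 15] for the drift function $\pi^{-1/2}$ of [12]. From [13] we borrow the idea of offsetting a thin shell of uphill proposals against downhill ones, and from Jarner and Hansen [8] a cone argument. We make the comparison by one explicit map, which replaces Lemmas 13, 14 and 22 of [13] and the estimates built on them.

To our knowledge, the argument of Section 4 and this change of variables are new. Apart from elementary analysis, we quote only the martingale strong law. We do not treat the central limit theorem or the other adaptation weights that [13] discusses after its main theorem.

## 2. Framework and notation

Let $\pi$ be a positive, bounded and continuous probability density on $\mathbb R^d$, and put
$$
U(x):=\log\frac{\sup_z\pi(z)}{\pi(x)}\ge0,\qquad W_s:=e^{sU}.
$$
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\hat x:=x/\|x\|$, and $\|f\|_W:=\sup_x|f(x)|/W(x)$. All functions are Borel. The letters $c$ and $C$ denote positive deterministic constants that may change from line to line.

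Fix $\sigma>0$, and let $\mathcal C$ be the set of symmetric matrices $v\ge\sigma^2I$. The centred Gaussian density $q_v$ with covariance $v\in\mathcal C$ satisfies
$$
q_v(z)=q_v(0)e^{-\|z\|_v^2/2},\qquad \|z\|_v^2:=z^Tv^{-1}z\le\sigma^{-2}\|z\|^2,\qquad q_v(0)=c_d\det(v)^{-1/2},
\tag{1}
$$
where $c_d$ depends only on $d$. The corresponding Metropolis kernel is given by
$$
P_vf(x):=f(x)+\int[f(y)-f(x)]\bigl(1\wedge e^{U(x)-U(y)}\bigr)q_v(y-x)\,dy .
\tag{2}
$$
Detailed balance gives $\pi P_v=\pi$.

An *adaptive chain* is a process $(X_n,\Gamma_n)_{n\ge0}$ in $\mathbb R^d\times\mathcal C$, adapted to a filtration $(\mathcal F_n)$, with $X_0\equiv x_0$ and
$$
\mathbb P(X_{n+1}\in\cdot\mid\mathcal F_n)=P_{\Gamma_n}(X_n,\cdot).
\tag{3}
$$
We use two conditions on the target and one on the adaptation. All three are verified for the AM algorithm in Section 5.

**(A1)** There is an $R<\infty$ such that $U(x)\ge\|x\|-R$ for all $x$.

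**(A2)** For each $s\in(0,1)$ there are $a>0$ and $b<\infty$ such that
$$
P_vW_s\le W_s-a\,q_v(0)W_s+b\qquad\text{for all }v\in\mathcal C .
$$

**(A3)** For all $n\ge0$ and all $n\ge1$, respectively,
$$
\|\Gamma_n\|\le\frac{C}{n+1}\sum_{k=0}^n(1+\|X_k\|^2),\qquad
\|\Gamma_n-\Gamma_{n-1}\|\le\frac Cn\max_{0\le k\le n}(1+\|X_k\|^2).
$$

Under (A1), each $W_s$ with $s\in(0,1)$ grows faster than every polynomial, and $\pi(W_s)<\infty$.

We need the martingale strong law [7, Theorem 2.18]: for martingale differences $(\xi_k)$,
$$
\sum_{k\ge1}\frac{\mathbb E\xi_k^2}{k^2}<\infty\quad\Longrightarrow\quad\frac1n\sum_{k=1}^n\xi_k\to0\quad\text{a.s.}
\tag{4}
$$

**Definition 1.** Let $s\in(0,1)$ and $G_n:=(n+1)^{-1}\sum_{k=0}^nW_s(X_k)$. An adaptive chain is *$s$-stable* if, almost surely,
$$
G:=\sup_nG_n<\infty,\qquad\sup_n\|\Gamma_n\|<\infty,\qquad\|\Gamma_n-\Gamma_{n-1}\|\to0 .
$$

## 3. Ergodicity of stable adaptive chains

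In this section we take stability for granted and identify the limit of the averages.

**Theorem 2.** *Assume (A1) and (A2), and let the chain be $s$-stable. If $\|f\|_{W_{s'}}<\infty$ for some $s'<s$, then $I_n(f)\to\pi(f)$ almost surely.*

Two lemmas precede the proof. The first concerns the kernels only.

**Lemma 3.** *Assume (A1) and (A2). For every compact $K\subset\mathcal C$ and every $r<\infty$,*
$$
\Delta_m(K,r):=\sup_{v\in K}\ \sup_{\|x\|\le r}\ \sup_A|P_v^m(x,A)-\pi(A)|\xrightarrow{m\to\infty}0 .
$$

*Proof.* Let $W=W_{1/2}$. Since $q_v(0)$ is bounded away from zero on $K$, (A2) gives a $\lambda\in(0,1)$ with $P_vW\le\lambda W+b$ for all $v\in K$. Hence $P_v^mW\le W+b/(1-\lambda)$.

Fix $\eta>0$. By Markov's inequality and (A1), there is a closed ball $B$ whose complement has mass at most $\eta$ under $\pi$ and under every $P_v^m(x,\cdot)$ with $v\in K$, $\|x\|\le r$ and $m\ge0$. The density of accepted moves in (2) is positive and continuous in $(v,x,y)$. So there is a $\delta\in(0,1]$ with $P_v(y,\cdot)\ge\delta\nu$ for all $y\in B$ and $v\in K$, where $\nu$ is uniform on $B$.

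Let $\mu^+-\mu^-$ be the Jordan decomposition of $P_v^m(x,\cdot)-\pi$, and let $\tau_m$ be the common mass of its two parts. As $\mu^+\le P_v^m(x,\cdot)$ and $\mu^-\le\pi$, both parts give $B$ mass at least $\tau_m-\eta$. The two measures $\mu^\pm P_v-\delta(\tau_m-\eta)\nu$ are therefore nonnegative, and their difference is $P_v^{m+1}(x,\cdot)-\pi$. Thus $\tau_{m+1}\le\tau_m-\delta(\tau_m-\eta)$. Iterating gives $\Delta_m(K,r)\le\eta+(1-\delta)^m$, and $\eta$ was arbitrary. ∎

The second lemma lets us replace $f$ by $P_{\Gamma_k}^mf$ in the averages.

**Lemma 4.** *If the chain is $s$-stable and $|f|\le1$, then for every $m\ge1$,*
$$
\frac1n\sum_{k=1}^n\bigl[f(X_k)-P_{\Gamma_k}^mf(X_k)\bigr]\to0\qquad\text{a.s.}
$$

*Proof.* Fix $j\ge0$ and put $h_k:=P_{\Gamma_k}^jf$. By (2), $\|P_vh-P_{v'}h\|_\infty\le2\|h\|_\infty\|q_v-q_{v'}\|_{L^1}$. Changing one of the $j$ factors at a time, we get
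$$
\|h_k-h_{k-1}\|_\infty\le2j\,\|q_{\Gamma_k}-q_{\Gamma_{k-1}}\|_{L^1}.
$$
By Scheffé's lemma, the map $v\mapsto q_v\in L^1$ is continuous, hence uniformly continuous on compact subsets of $\mathcal C$. Stability therefore implies that the right side tends to zero almost surely. Now write
$$
\begin{aligned}
\sum_{k=1}^n\bigl[h_k(X_k)-P_{\Gamma_k}h_k(X_k)\bigr]
={}&\sum_{k=1}^n\bigl[h_k(X_k)-h_{k-1}(X_k)\bigr]
+\sum_{k=1}^n\bigl[h_{k-1}(X_k)-P_{\Gamma_{k-1}}h_{k-1}(X_{k-1})\bigr]\\
&+P_{\Gamma_0}h_0(X_0)-P_{\Gamma_n}h_n(X_n).
\end{aligned}
$$
The first sum on the right is $o(n)$ by the preceding estimate. The second consists of bounded martingale differences by (3), so it is $o(n)$ by (4). The last two terms are bounded. Since $P_{\Gamma_k}h_k=P_{\Gamma_k}^{j+1}f$, adding these relations for $j=0,\dots,m-1$ proves the claim. ∎

*Proof of Theorem 2.* Write $W=W_s$, and suppose first that $|f|\le1$. Fix an outcome for which the stability conditions hold and Lemma 4 holds for all $m$. All the $\Gamma_k$ then lie in one compact set $K\subset\mathcal C$. With $w_r:=\inf_{\|x\|>r}W(x)$, we have
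$$
|P_v^mf(x)-\pi(f)|\le2\Delta_m(K,r)+2W(x)/w_r\qquad\text{for all }v\in K,\ x\in\mathbb R^d .
$$
Lemma 4 now gives
$$
\limsup_n|I_n(f)-\pi(f)|\le2\Delta_m(K,r)+2G/w_r .
$$
Let $m\to\infty$ and then $r\to\infty$. The right side vanishes by Lemma 3 and (A1).

For general $f$, the truncations $f_j:=f\,\mathbb 1_{\{\|x\|\le j\}}$ are bounded, and $\|f-f_j\|_W\to0$ because $s'<s$. The bounded case shows that, almost surely for all integers $j$,
$$
\limsup_n|I_n(f)-\pi(f)|\le\|f-f_j\|_W\,\bigl(G+\pi(W)\bigr).
$$
Let $j\to\infty$. ∎

## 4. Bound for the adapted covariance

The drift in (A2) weakens as the covariance grows. By (A3), however, the covariance is large only if the averages $G_n$ are far larger still, and the drift that remains is enough to exclude this.

**Proposition 5.** *Under (A1)–(A3), the chain is $s$-stable for every $s\in(0,1/2)$.*

*Proof.* Write $W=W_s$ and choose $t\in(2s,1)$. By (A2), $\mathbb EW_t(X_k)\le W_t(x_0)+Ck$, so Jensen's inequality gives $\mathbb EW(X_k)^2\le Ck^{2s/t}$ for $k\ge1$. Since $2s/t<1$, the martingale differences
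$$
\xi_k:=W(X_k)-P_{\Gamma_{k-1}}W(X_{k-1})
$$
satisfy the hypothesis of (4). Summing (A2) along the path and dropping the term $W(X_{n+1})\ge0$, we obtain
$$
a\sum_{k=0}^nq_{\Gamma_k}(0)W(X_k)\le W(x_0)+b(n+1)+\sum_{k=1}^{n+1}\xi_k .
\tag{5}
$$
By (4), there is thus an almost surely finite random variable $\Lambda$ such that
$$
\frac1{n+1}\sum_{k=0}^nq_{\Gamma_k}(0)W(X_k)\le\Lambda\qquad\text{for all }n\ge0 .
\tag{6}
$$

By (A1), $(1+\|x\|^2)^{2d}\le CW(x)$. The first bound in (A3) and Jensen's inequality therefore give
$$
\det(\Gamma_k)\le\|\Gamma_k\|^d\le CG_k,\qquad\text{and so}\qquad q_{\Gamma_k}(0)\ge c\,G_k^{-1/2}.
\tag{7}
$$
Put $G_N^*:=\max_{n\le N}G_n$. Inserting (7) into (6) yields $G_n\le c^{-1}\Lambda\sqrt{G_N^*}$ for all $n\le N$. Taking the maximum over $n$, we get $G_N^*\le(\Lambda/c)^2$ for every $N$. Hence $G<\infty$, and $\sup_n\|\Gamma_n\|<\infty$ by (7).

Finally, $(1+\|X_k\|^2)^2\le CW(X_k)\le C(n+1)G$ for $k\le n$. The second bound in (A3) then gives $\|\Gamma_n-\Gamma_{n-1}\|\le C\sqrt{G/n}\to0$. ∎

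## 5. Ergodicity of the adaptive Metropolis algorithm

We take the algorithm in the form analysed in [13]. Fix $\theta,\kappa>0$, a point $X_0\equiv x_0$ and a symmetric matrix $\Sigma_0\ge\kappa I$. Let $\overline X_n$ be the mean of $X_0,\dots,X_n$. For $n\ge1$, draw $X_n$ from $P_{\theta\Sigma_{n-1}}(X_{n-1},\cdot)$ and set
$$
Z_n:=X_n-\overline X_{n-1},\qquad
\Sigma_n:=\frac n{n+1}\Sigma_{n-1}+\frac1{n+1}\bigl(Z_nZ_n^T+\kappa I\bigr).
\tag{8}
$$
Then $\Sigma_n\ge\kappa I$ for all $n$, so this is an adaptive chain with $\Gamma_n=\theta\Sigma_n$ and $\sigma^2=\theta\kappa$.

**Theorem 6** (Saksman and Vihola). *Let $\pi$ be a positive, bounded and differentiable probability density on $\mathbb R^d$. Suppose that, for some $\rho>1$,*
$$
\lim_{r\to\infty}\sup_{\|x\|\ge r}\frac{x}{\|x\|^\rho}\cdot\nabla\log\pi(x)=-\infty,
\qquad
\lim_{r\to\infty}\sup_{\|x\|\ge r}\frac{x}{\|x\|}\cdot\frac{\nabla\pi(x)}{\|\nabla\pi(x)\|}<0 .
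\tag{9}
$$
*Let $V:=(\sup_z\pi(z))^{1/2}\pi^{-1/2}$. If $\|f\|_{V^\alpha}<\infty$ for some $\alpha\in[0,1)$, then the AM chain satisfies*
$$
\frac1n\sum_{k=1}^nf(X_k)\xrightarrow{n\to\infty}\pi(f)\qquad\text{almost surely.}
$$

In view of Sections 3 and 4, only (A1)–(A3) remain to be checked. We begin with the adaptation.

**Lemma 7.** *The AM chain satisfies (A3).*

*Proof.* Unrolling (8) gives $(n+1)\Sigma_n=\Sigma_0+n\kappa I+\sum_{k=1}^nZ_kZ_k^T$. The usual updating identity for sums of squares [14] reads
$$
\sum_{k=1}^n\frac k{k+1}Z_kZ_k^T=\sum_{k=0}^n(X_k-\overline X_n)(X_k-\overline X_n)^T .
\tag{10}
$$
Taking traces shows that $\sum_{k=1}^n\|Z_k\|^2\le2\sum_{k=0}^n\|X_k\|^2$, which proves the first bound. The second follows from the first, because
$$
\Sigma_n-\Sigma_{n-1}=\frac{Z_nZ_n^T+\kappa I-\Sigma_{n-1}}{n+1}\qquad\text{and}\qquad\|Z_n\|\le2\max_{k\le n}\|X_k\|.\qquad∎
$$

**Remark 8.** The algorithm of [6] uses a fixed positive definite matrix during a burn-in, and afterwards $\kappa I$ plus the unbiased sample covariance $\widehat\Sigma_n$. By (10), $\|\widehat\Sigma_n\|\le n^{-1}\sum_{k=0}^n\|X_k\|^2$ and $\widehat\Sigma_n-\widehat\Sigma_{n-1}=(n+1)^{-1}Z_nZ_n^T-n^{-1}\widehat\Sigma_{n-1}$. Thus (A3) holds again, the burn-in affecting only $C$ and $\sigma$, and our proof covers this version as well.

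We turn to the target. Far from the origin, the uphill proposals that matter lie in a thin shell. A small shift towards the origin turns each of them into a downhill proposal and hardly reduces its density.

**Proposition 9.** *If $\pi$ satisfies the hypotheses of Theorem 6, then (A1) and (A2) hold for every $\sigma>0$.*

*Proof.* By (9), there are $R\ge1$ and $\gamma\in(0,1]$ such that
$$
\hat y\cdot\nabla U(y)\ge\|y\|^{\rho-1}\quad\text{and}\quad\hat y\cdot\nabla U(y)\ge\gamma\|\nabla U(y)\|\qquad\text{for }\|y\|\ge R .
\tag{11}
$$
The first inequality and the mean value theorem along rays give (A1).

Fix $s\in(0,1)$, and write $W=W_s$ and $Q(dy):=q_v(y-x)\,dy$. By (2),
$$
\frac{P_vW(x)}{W(x)}-1=\int\psi\bigl(U(y)-U(x)\bigr)\,Q(dy),\qquad\psi(t):=(1\wedge e^{-t})(e^{st}-1).
$$
Choose $L>0$ so that $\delta:=1-s-e^{-sL}>0$. Then $\psi\le0$ on $(-\infty,0]$, $\psi\le-(s+\delta)$ on $(-\infty,-L]$, and
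$$
0\le\psi(t)\le s\wedge e^{-(1-s)t}\qquad\text{for }t>0 .
$$
The bound by $s$ comes from the convexity inequality $e^{st}-1\le s(e^t-1)$. Put $\varepsilon:=(\rho-1)/3$, and define the downhill set, the uphill set and the shell by
$$
\begin{gathered}
D:=\{y:U(y)\le U(x)-L\},\qquad H:=\{y:U(y)>U(x)\},\\
S:=\{y\in H:\ U(y)-U(x)\le\|y\|^\varepsilon\ \text{ and }\ \|y-x\|_v^2\le\|y\|^\varepsilon\}.
\end{gathered}
$$
The bounds on $\psi$ give
$$
\frac{P_vW(x)}{W(x)}-1\le-(s+\delta)Q(D)+sQ(S)+\int_{H\setminus S}\psi\bigl(U(y)-U(x)\bigr)\,Q(dy).
\tag{12}
$$
We estimate the three terms as $\|x\|\to\infty$. Since $U(x)\to\infty$ and $U$ is bounded on compact sets, $\inf_{y\in H}\|y\|\to\infty$. All estimates below are uniform in $v\in\mathcal C$ and $y\in H$.

(i) *We have $Q(D)\ge c\,q_v(0)$.* Let $\|z-\hat x\|\le\gamma/4$, so that $\|z\|\le2$. For large $\|x\|$, every point $w$ on the segment from $x-z$ to $x$ satisfies $\|z-\hat w\|\le\gamma/2$. By (11),
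$$
z\cdot\nabla U(w)\ge\hat w\cdot\nabla U(w)-\tfrac\gamma2\|\nabla U(w)\|\ge\tfrac12\|w\|^{\rho-1}\ge L ,
$$
and the mean value theorem gives $x-z\in D$. So $D$ contains a ball of radius $\gamma/4$ on which, by (1), $q_v(y-x)\ge q_v(0)e^{-2/\sigma^2}$.

(ii) *We have $Q(S)\le(1+o(1))Q(D)$.* Consider the map
$$
T(y):=y-\|y\|^{-\varepsilon}\hat y,\qquad\|y\|>1 .
$$
It is smooth and injective, and its Jacobian is
$$
J(y)=(1+\varepsilon\|y\|^{-1-\varepsilon})(1-\|y\|^{-1-\varepsilon})^{d-1}=1+o(1).
$$
Let $y\in S$. For large $\|x\|$, (11) and the mean value theorem give
$$
U(y)-U(Ty)\ge\|y\|^{-\varepsilon}(\|y\|-1)^{3\varepsilon}\ge\|y\|^\varepsilon+L ,
$$
so $Ty\in D$. Moreover, $\|y-x\|_v\le\|y\|^{\varepsilon/2}$ and $\|Ty-y\|_v\le\sigma^{-1}\|y\|^{-\varepsilon}$, whence
$$
\|Ty-x\|_v^2\le\|y-x\|_v^2+2\sigma^{-1}\|y\|^{-\varepsilon/2}+\sigma^{-2}\|y\|^{-2\varepsilon}=\|y-x\|_v^2+o(1).
$$
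Changing variables, we conclude that
$$
Q(D)\ge Q(T(S))=\int_Sq_v(Ty-x)J(y)\,dy\ge(1-o(1))Q(S).
$$

(iii) *The integral in (12) is $o(1)\,q_v(0)$.* For $y\in H\setminus S$, either $\psi(U(y)-U(x))\le e^{-(1-s)\|y\|^\varepsilon}$ or $q_v(y-x)\le q_v(0)e^{-\|y\|^\varepsilon/2}$. Since $\psi\le1$ and $q_v\le q_v(0)$ everywhere, the integral is at most
$$
q_v(0)\int_He^{-(1-s)\|y\|^\varepsilon/2}\,dy=o(1)\,q_v(0).
$$

By (ii) and (iii), the right side of (12) is at most $-(\delta-o(1))Q(D)+o(1)\,q_v(0)$. By (i), there are then $a>0$ and $R'<\infty$, independent of $v$, such that $P_vW(x)\le W(x)-a\,q_v(0)W(x)$ for $\|x\|\ge R'$. On the ball $\|x\|\le R'$, the function $W$ is bounded, $P_vW\le2W$ because $\psi\le1$, and $q_v(0)\le c_d\sigma^{-d}$. Hence (A2) holds with a constant $b$ independent of $v$. ∎

*Proof of Theorem 6.* Lemma 7 and Proposition 9 give (A1)–(A3). Choose $s\in(\alpha/2,1/2)$. The chain is $s$-stable by Proposition 5. Since $V^\alpha=W_{\alpha/2}$, Theorem 2 applies with $s'=\alpha/2$. ∎

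**Remark 10.** A few more lines recover the wider class $|f|\le C\pi^{-s'}$, $s'<1$, considered in [5]. Take $s\in(s'\vee0,1)$ and $p\in(1,2]$ with $t:=ps<1$. Taking expectations in (5), written for $W_t$, gives $\sum_{k\le n}\mathbb E[q_{\Gamma_k}(0)W_t(X_k)]=O(n)$. Summation by parts then shows that $\sum_{k\ge1}k^{-p}q_{\Gamma_k}(0)W_t(X_k)<\infty$ almost surely. We already know that $\inf_kq_{\Gamma_k}(0)>0$, so the differences $\xi_k$ formed from $W_s$ satisfy
$$
\sum_{k\ge1}k^{-p}\,\mathbb E\bigl[|\xi_k|^p\mid\mathcal F_{k-1}\bigr]\le C\sum_{k\ge1}k^{-p}W_t(X_{k-1})<\infty\qquad\text{a.s.}
$$
For $1\le p\le2$, finiteness of the left side also implies $n^{-1}\sum_{k\le n}\xi_k\to0$ almost surely [7, Theorem 2.18]. The rest of the proof of Proposition 5 gives $s$-stability, and Theorem 2 applies.
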